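# Longer Plane Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in the plane, the *longest plane spanning tree* problem asks for a noncrossing spanning tree of maximum Euclidean length $\mathrm{OPT}$. The best previous approximation factor, due to Cabello, Hoffmann, Klost, Mulzer, and Tkadlec, is about $0.5467$.

We give three results. First, we compute in polynomial time a plane tree of diameter at most four and length at least $\frac9{14}\mathrm{OPT}>0.6428\cdot\mathrm{OPT}$. Second, this tree is at least $0.6193$ times as long as a longest spanning tree with crossings allowed, a comparison in which no factor above $2/\pi\approx0.6366$ is possible. Third, we show that the problem has a quasi-polynomial time approximation scheme.

## 1 Introduction

Many problems in geometric network design ask for a graph on a given point set that is both noncrossing and of optimal length. For shortest trees and tours, the triangle inequality removes crossings at no cost. For longest structures the two requirements conflict, because long edges tend to cross. Alon, Rajagopalan, and Suri [2] began the study of longest noncrossing matchings, paths, and trees. Their conjecture that these problems are NP-hard is, to our knowledge, still open.

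**Longest plane spanning trees.** Let $\mathrm{OPT}$ be the maximum length of a plane spanning tree on a point set, and let $\mathrm{OPT}_{\rm cr}$ be the maximum when crossings are allowed. A longest star has length at least $\mathrm{OPT}_{\rm cr}/2$ [2]. Dumitrescu and Tóth [7] raised this factor to $0.502$, and Biniaz et al. [4] raised it to $0.503$. No comparison with $\mathrm{OPT}_{\rm cr}$ can give more than $2/\pi$, as equally spaced points on a circle show [2].

Later work compared directly with $\mathrm{OPT}$ and reached $0.512$ [5] and $0.519$ [3]. The best factor we are aware of is the $0.5467$ of Cabello, Hoffmann, Klost, Mulzer, and Tkadlec [6], attained by a tree of diameter at most four.

**Our results.** First, we improve the factor beyond $2/\pi$ without increasing the diameter.

**Theorem 1.** *For any set of $n$ points in general position, a plane spanning tree of diameter at most four and length at least $\frac9{14}\cdot\mathrm{OPT}$ can be computed in $O(n^4)$ time.*

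Our candidate trees generalize the trees $T_{a,b}$ of [6]. From that paper we also borrow the ideas of averaging over candidates and of bounding a star through the center of mass. The main new step is the use of planarity. The analysis in [6] uses that no edge of the optimum crosses its longest edge. We express the noncrossing condition for every pair of edges as a polynomial inequality, and we average over all pairs.

Second, the same tree comes within $3\%$ of the best possible guarantee against $\mathrm{OPT}_{\rm cr}$.

**Theorem 2.** *The tree of Theorem 1 has length at least $\rho\cdot\mathrm{OPT}_{\rm cr}$, where $\rho=(\sqrt{30}-3)/4>0.6193$.*

Third, every factor below one can be reached in quasi-polynomial time.

**Theorem 3.** *For any set of $n$ points in general position and any $\varepsilon\in(0,1)$, a plane spanning tree of length at least $(1-\varepsilon)\cdot\mathrm{OPT}$ can be computed in time $2^{\mathrm{poly}(1/\varepsilon,\log n)}$.*

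The proof is a reduction to a packing problem of Pilipczuk, van Leeuwen, and Wiese [8], whose algorithm builds on the work of Adamaszek, Har-Peled, and Wiese [1]. We do not obtain a polynomial-time approximation scheme; its existence remains open.

**Preliminaries and notation.** Throughout, $\mathcal P$ is a set of $n\ge3$ points in general position, meaning that no three are collinear. We work on a real RAM. The length of a geometric graph $T$ is $|T|$, and $T_{\rm OPT}$ is a longest plane spanning tree. The *star* $S_a$ joins $a$ to all other points. For vectors $u,v$ we write $u\times v=u_xv_y-u_yv_x$. The symbol $\mathbf E$ denotes the average over a uniformly random point $p\in\mathcal P$, or over two independent points $p,q$ when both appear.

## 2 An approximation algorithm with diameter four

For $a\in\mathcal P$ and a nonempty set $Q\subseteq\mathcal P\setminus\{a\}$, define a tree $T(a,Q)$ as follows. Join $a$ to all points of $Q$. Join each remaining point $p$ to a point $q\in Q$ that minimizes the angle $\angle paq$. This tree has diameter at most four.

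To see that it is plane, draw the rays from $a$ through the points of $Q$, and bisect each angular gap between consecutive rays. This cuts the plane into convex wedges, each bounded by one ray $aq$ and one bisector. The points of $\mathcal P\setminus(Q\cup\{a\})$ assigned to this wedge are joined to $q$. Their edges form a star that meets the boundary of the wedge only in vertices.

For every $a\in\mathcal P$, our algorithm constructs $T(a,Q)$ for all nonempty sets $Q$ of two kinds:

- $Q=\{p\in\mathcal P:\|p-a\|\ge t\}$, for some $t>0$;
- $Q=\mathcal P\cap H$, for some closed halfplane $H$ with $a\notin H$.

It returns the longest of these trees, $T_{\rm ALG}$. The candidates include all stars. There are $O(n^3)$ candidates, and each takes $O(n)$ time once the points are sorted around each $a$. Thus the running time is $O(n^4)$.

We need one lower bound on the candidates. Let $\varphi(p)$ be either $\|p-a\|$ or $\langle p-a,u\rangle$, where in the second case $u$ is a unit vector and $a$ minimizes $\langle\cdot,u\rangle$ on $\mathcal P$. Then $\varphi$ is $1$-Lipschitz and nonnegative on $\mathcal P$, and $\varphi(a)=0$. For $0<t\le\max_{\mathcal P}\varphi$, the candidate with $Q=\{p:\varphi(p)\ge t\}$ gives

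$$|T_{\rm ALG}|\ \ge \sum_{\varphi(p)\ge t}\varphi(p)\ +\sum_{p\ne a,\ \varphi(p)<t}\bigl(t-\varphi(p)\bigr).\tag{1}$$

For the rest of this section, translate and scale $\mathcal P$ so that

$$\mathbf E\,p=0\qquad\text{and}\qquad|T_{\rm ALG}|=n-1 .$$

Put $R=\max_{p\in\mathcal P}\|p\|$ and $\sigma^2=\mathbf E\|p\|^2$.

**Lemma 4.** *We have $R\le1$ and $R^2+\sigma^2\le\beta$, where $\beta=\frac43R(2-R)$.*

*Proof.* Choose $a\in\mathcal P$ with $\|a\|=R$, and let $r_p=\|p-a\|\le2R$. Since the center of mass is the origin,

$$nR\le\sum_p r_p=|S_a|\le n-1,\qquad\sum_pr_p^2=n(R^2+\sigma^2).$$

In particular, $R\le1$.

Let $g_t(r)=r$ for $r\ge t$, and $g_t(r)=t-r$ for $r<t$. We claim that

$$\sum_p g_t(r_p)\le n-1+t\qquad\text{for }0<t\le2R .$$

If $t\le\max_pr_p$, this is (1), with the term $g_t(r_a)=t$ added to both sides. Otherwise, the sum equals $nt-\sum_pr_p\le nR\le n-1$.

For $r\in[0,2R]$, the average of $g_t(r)$ over $t\in(0,2R]$ is $\frac{3r^2}{4R}-r+R$. Averaging the claim and adding $\sum_pr_p\le n-1$ yields

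$$n\left(\frac{3(R^2+\sigma^2)}{4R}+R\right)\le2(n-1)+R\le2n .$$

The lemma follows. ∎

As a warm-up, we compare with the crossing optimum.

*Proof of Theorem 2.* Root a longest spanning tree at a point $a$ with $\|a\|=R$. The edge from $p$ to its parent has length at most $\|p\|+R$. Since $a$ has maximum norm, the average of $\|p\|$ over $p\ne a$ is at most $\mathbf E\|p\|\le\sigma$. Hence $\mathrm{OPT}_{\rm cr}\le(n-1)(\sigma+R)$.

Lemma 4 says that $3\sigma^2+7R^2\le8R$. As $16\rho^2+24\rho=21$, we have

$$3\sigma^2+7R^2-8\rho R(\sigma+R)=3\left(\sigma-\tfrac43\rho R\right)^2\ge0 .$$

Thus $\rho(\sigma+R)\le1$, and so $\rho\cdot\mathrm{OPT}_{\rm cr}\le n-1=|T_{\rm ALG}|$. ∎

This argument can be nearly tight only if most edges pass close to the origin. Noncrossing edges that do so tend to be parallel, and in that case the halfplane candidates give a better bound. We now quantify this trade-off.

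*Proof of Theorem 1.* We use Lemmas 5–8, which are stated and proved afterwards.

Root $T_{\rm OPT}$ at an endpoint of one of its longest edges. For the root $p$, let $c_p$ be the other endpoint of that edge. For every other point $p$, let $c_p$ be its parent. Put $v_p=c_p-p$. We write $c$ and $v$ for $c_p$ and $v_p$ when $p$ is the random point.

The segments $pc_p$ list every edge of $T_{\rm OPT}$, with a longest edge listed twice. Therefore

$$\frac{\mathrm{OPT}}{n-1}\le\mathbf E\|v\|\le\sqrt\Lambda,\qquad\text{where }\Lambda=\mathbf E\|v\|^2 .$$

It suffices to show that $\Lambda\le2.419$, because $2.419<(14/9)^2$.

Rotate the coordinates so that the matrix $\mathbf E[vv^{\mathsf T}]$ is diagonal, with entries $\mu_1=\mathbf E\,v_x^2\ge\mu_2=\mathbf E\,v_y^2$. Then $\Lambda=\mu_1+\mu_2$. Define

$$W_x=-\mathbf E[p_xc_x],\qquad W_y=-\mathbf E[p_yc_y],\qquad W=W_x+W_y,\qquad\bar c=\mathbf E\,c .$$

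We have $\Lambda=\sigma^2+\mathbf E\|c\|^2+2W$ and $\Lambda\le2\sigma^2+2\,\mathbf E\|c\|^2$. By Lemma 4,

$$W\ge\frac{\Lambda-\beta}2\qquad\text{and}\qquad\Lambda\le2\beta.\tag{2}$$

The proof rests on three estimates.

1. Let $m=\max_p|p_x|\le R$. Lemma 5 uses the halfplane candidates to show that $\mathbf E|p_x|\le1/(1+m)$. Since $|c_x|\le m$, we get
$$W_x\le\frac m{1+m}\le w,\qquad\text{where }w=\frac R{1+R}.\tag{3}$$

2. Lemma 6 uses the planarity of $T_{\rm OPT}$ to show that
$$\mu_1W_y+\mu_2W_x-\frac{\mu_1\mu_2}4\le\Psi,\qquad\text{where }\Psi=\mathbf E\bigl[(v\times p)\,\bigl(v\times(p-\bar c)\bigr)\bigr].\tag{4}$$

3. Lemma 7 shows that $G=9\sigma^2+4R^2-12W$ is nonnegative and that $\Psi\le G(25R^2+G)/216$. By Lemma 4 and (2),
$$0\le G\le9\beta-5R^2-6(\Lambda-\beta)=40R-25R^2-6\Lambda.\tag{5}$$

To combine them, write $\mu_1W_y+\mu_2W_x=\mu_1W-(\mu_1-\mu_2)W_x$. Insert (2), (3), and $\mu_1=\Lambda-\mu_2$. The left-hand side of (4) is then at least

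$$\Lambda\left(\frac{\Lambda-\beta}2-w\right)-\mu_2\left(\frac{3\Lambda}4-\frac\beta2-2w\right)+\frac{\mu_2^2}4 .$$

The minimum of this expression over all real $\mu_2$ is

$$\Lambda\left(\frac{\Lambda-\beta}2-w\right)-\left(\frac{3\Lambda}4-\frac\beta2-2w\right)^2=2w(\Lambda-\beta-2w)-\frac{(2\beta-\Lambda)^2}{16}.$$

Consequently,

$$2w(\Lambda-\beta-2w)\le\frac{(2\beta-\Lambda)^2}{16}+\frac{G(25R^2+G)}{216}.\tag{6}$$

Lemma 8 shows that (5), (6), and $\Lambda\le2\beta$ force $\Lambda\le2.419$. ∎

It remains to prove the four lemmas. They use the notation introduced above.

**Lemma 5.** *Let $m=\max_{p\in\mathcal P}|p_x|$. Then $\mathbf E|p_x|\le1/(1+m)$.*

*Proof.* By symmetry, assume that some $a\in\mathcal P$ has $a_x=-m$. Sort the values of $\varphi(p)=p_x+m$ as $0=\varphi_0\le\varphi_1\le\dots\le\varphi_{n-1}$, where $\varphi_0$ belongs to $a$. Put $\Phi_i=\varphi_0+\dots+\varphi_i$, so that $\Phi_{n-1}=nm$. The star $S_a$ shows that $\Delta=n-1-nm$ is nonnegative.

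For $2\le i\le n-1$, inequality (1) with $t=\varphi_i$ gives

$$n-1\ \ge\ \sum_{j\ge i}\varphi_j+\sum_{1\le j<i}(\varphi_i-\varphi_j)\ =\ nm+(i-1)\Phi_i-(i+1)\Phi_{i-1}.$$

Ties only increase the right-hand side of (1), and if $\varphi_i=0$, the inequality just says $\Delta\ge0$. Rearranging,

$$(i-1)(\Phi_i+\Delta/2)\le(i+1)(\Phi_{i-1}+\Delta/2).$$

Hence $(\Phi_i+\Delta/2)/(i(i+1))$ is nonincreasing for $1\le i\le n-1$. Its last value is

$$\frac{n-1+nm}{2n(n-1)}\ge\frac{1+m}{2n}.$$

Thus, for $1\le k\le n$,

$$\Phi_{k-1}\ge\frac{(1+m)\,k(k-1)}{2n}-\frac\Delta2,$$

where the case $k=1$ is again $\Delta\ge0$.

Let $k$ be the number of points with $p_x\le0$, and put $h=k-\frac12$. Since $\mathbf E\,p_x=0$,

$$\begin{aligned}
\frac n2\,\mathbf E|p_x|=km-\Phi_{k-1}
&\le hm-\frac{(1+m)h^2}{2n}+\frac m2+\frac{1+m}{8n}+\frac\Delta2\\
&\le\frac{nm^2}{2(1+m)}+\frac m2+\frac{1+m}{8n}+\frac{n-1-nm}2\\
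&=\frac n{2(1+m)}-\frac{1-m}2+\frac{1+m}{8n}.
\end{aligned}$$

The second inequality maximizes over real $h$. Finally, $\Delta\ge0$ gives $1-m\ge1/n$, so the last two terms have a negative sum. ∎

The next lemma is the only place where we use that $T_{\rm OPT}$ is plane.

**Lemma 6.** *We have $\mu_1W_y+\mu_2W_x-\mu_1\mu_2/4\le\Psi$.*

*Proof.* For $p,q\in\mathcal P$, define

$$F(p,q)=\bigl(v_p\times(q-p)\bigr)\,\bigl(v_p\times(c_q-p)\bigr).$$

The two factors differ by $v_p\times v_q$, so $F(p,q)\ge-(v_p\times v_q)^2/4$.

Moreover, $F(p,q)<0$ means that the line $pc_p$ strictly separates $q$ from $c_q$. If both $F(p,q)$ and $F(q,p)$ were negative, the edges $pc_p$ and $qc_q$ would cross. Therefore, for all $p$ and $q$,

$$F(p,q)+F(q,p)\ge-\frac{(v_p\times v_q)^2}4 .$$

Now take $p$ and $q$ independent and uniform. Since $\mathbf E[v_xv_y]=0$, we have $\mathbf E(v_p\times v_q)^2=2\mu_1\mu_2$, and thus

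$$\mathbf E\,F(p,q)\ge-\frac{\mu_1\mu_2}4 .$$

On the other hand, expanding $F$ and using $\mathbf E\,q=0$ and $\mathbf E\,c_q=\bar c$ gives

$$\mathbf E\,F(p,q)=\mathbf E\bigl[(v_p\times q)(v_p\times c_q)\bigr]+\Psi .$$

For fixed $q$, the average of $(v_p\times q)(v_p\times c_q)$ over $p$ is $\mu_1q_y(c_q)_y+\mu_2q_x(c_q)_x$. Averaging over $q$ gives $-\mu_1W_y-\mu_2W_x$, and the lemma follows. ∎

**Lemma 7.** *The number $G=9\sigma^2+4R^2-12W$ is nonnegative, and $\Psi\le G(25R^2+G)/216$.*

*Proof.* Put $z=3p+2(c-\bar c)$, $b=\|\bar c\|$, and $\zeta=\sqrt{\mathbf E\|z\|^2}$. Since $\mathbf E\,p=0$,

$$\zeta^2+4b^2=9\sigma^2+4\,\mathbf E\|c\|^2-12W\le G .$$

In particular, $G\ge0$.

Let $A=v\times p$ and $A'=v\times(p-\bar c)$. As $v\times c=v\times p$, we have $v\times z=3A+2A'$. Hence $(v\times z)^2\ge24AA'$.

Also $3v=5c-2\bar c-z$, so

$$3\,|v\times z|=|(5c-2\bar c)\times z|\le(5R+2b)\|z\|.$$

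Together, these give $\Psi=\mathbf E[AA']\le(5R+2b)^2\zeta^2/216$. By the Cauchy–Schwarz inequality,

$$(5R\cdot\zeta+\zeta\cdot2b)^2\le(25R^2+\zeta^2)(\zeta^2+4b^2)\le(25R^2+G)\,G .\qquad∎$$

**Lemma 8.** *Let $0<R\le1$, $\beta=\frac43R(2-R)$, and $w=R/(1+R)$. If $\Lambda\le2\beta$ and $G$ satisfy (5) and (6), then $\Lambda\le2.419$.*

*Proof.* Suppose that $\Lambda>2.419$, and put $\eta=1-R\ge0$. By (5),

$$0\le G\le0.486+10\eta-25\eta^2\qquad\text{and}\qquad25R^2+G\le25.486-40\eta .$$

The first chain of inequalities implies $\eta<0.45$.

We first bound the right-hand side of (6). Since $0\le2\beta-\Lambda\le\frac83-2.419$, its first term is less than $0.004$. Its second term is at most

$$\frac{12.3862+235.42\,\eta-1037.15\,\eta^2+1000\,\eta^3}{216}\le0.0574+1.09\,\eta-4.8\,\eta^2+4.7\,\eta^3 .$$

For the left-hand side, write $\beta=\frac43(1-\eta^2)$ and $2w=1-j$, where $j=\eta/(2-\eta)\in[\eta/2,\,0.3]$. The function $(1-j)(0.0856+j)$ is increasing on $[0,0.3]$. Therefore

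$$\begin{aligned}
2w(\Lambda-\beta-2w)&\ge(1-j)\left(0.0856+j+\tfrac43\eta^2\right)\\
&\ge\left(1-\tfrac\eta2\right)\left(0.0856+\tfrac\eta2\right)+0.7\cdot\tfrac43\eta^2\\
&\ge0.0856+0.45\,\eta+0.6\,\eta^2 .
\end{aligned}$$

Thus (6) implies

$$0.0242-0.64\,\eta+(5.4-4.7\,\eta)\,\eta^2\le0 .$$

We show that this is impossible.

- If $\eta\le0.2$, then $5.4-4.7\eta\ge4.46$. The quadratic $0.0242-0.64\eta+4.46\eta^2$ is positive, because $0.64^2<4\cdot0.0242\cdot4.46$.
- If $0.2\le\eta<0.45$, then $(5.4-4.7\eta)\,\eta\ge3.285\cdot0.2>0.64$, and the expression is again positive. ∎

## 3 A quasi-polynomial time approximation scheme

We cut an optimal tree into small pieces and treat the choice of pieces as a packing problem. We use the following result.

**Theorem 9** (Pilipczuk, van Leeuwen, and Wiese [8, Theorem 1]). *Let $\Gamma$ be a planar graph on $M$ vertices, and let $\mathcal D$ be a family of $N$ connected subgraphs of $\Gamma$ with nonnegative weights. For every $\delta\in(0,1)$, a subfamily of pairwise vertex-disjoint members with at least $1-\delta$ times the maximum total weight can be computed in time $2^{\mathrm{poly}(1/\delta,\log N)}\cdot M^{O(1)}$.*

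Fix an integer $k\ge1$. A *piece* is a plane tree on a subset of $\mathcal P$ with a designated leaf, its *anchor*, and between $1$ and $k$ other vertices, its *own* vertices. There are $n^{O(k)}$ pieces. Two pieces are *compatible* if their edges do not cross and no own vertex of either piece is a vertex of the other. Compatible pieces may share their anchor.

*Proof of Theorem 3.* Let $k=\lceil4/\varepsilon\rceil$. By Lemma 10 below, some family of pairwise compatible pieces has total length at least $(1-\varepsilon/2)\,\mathrm{OPT}$. By Lemma 11 below, compatibility is the same as vertex-disjointness of certain connected subgraphs of a planar graph with $O(n^4)$ vertices.

Give each subgraph the length of its piece as its weight, and apply Theorem 9 with $\delta=\varepsilon/2$ and $N=n^{O(1/\varepsilon)}$. In time $2^{\mathrm{poly}(1/\varepsilon,\log n)}$, we obtain pairwise compatible pieces of total length at least $(1-\varepsilon)\,\mathrm{OPT}$.

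The own vertices of these pieces span disjoint trees. Each such tree is attached by a single edge to its anchor, which is not an own vertex of any chosen piece. Hence the pieces are edge-disjoint, and their union is a plane forest. Complete this forest to a triangulation of $\mathcal P$, and return a spanning tree of the triangulation that contains the forest. ∎

**Lemma 10.** *Some family of pairwise compatible pieces has total length at least $\left(1-\frac2{k+1}\right)\mathrm{OPT}$.*

*Proof.* Let $x,y\in\mathcal P$ be at maximum distance $D$. The triangle inequality gives $|S_x|+|S_y|\ge nD$, so $\mathrm{OPT}\ge nD/2$, as observed in [2].

Root $T_{\rm OPT}$ anywhere and process its vertices from the leaves upward. Mark a vertex if at least $k$ of its proper descendants can be reached from it through unmarked vertices only, the descendant included. Mark the root in any case.

Each marked vertex other than the root accounts for itself and at least $k$ unmarked vertices, and no vertex is counted twice. So there are at most $n/(k+1)$ such marked vertices. Their parent edges have total length at most $nD/(k+1)\le2\,\mathrm{OPT}/(k+1)$.

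Every component of unmarked vertices has at most $k$ vertices, since its top vertex was not marked. Together with the edge from the top vertex to its marked parent, it forms a piece anchored at that parent. These pieces are pairwise compatible, and they contain the parent edges of all unmarked vertices. ∎

**Lemma 11.** *In time $n^{O(k)}$, one can construct a planar graph $\Gamma$ with $O(n^4)$ vertices, and a connected subgraph $\Gamma_X$ for each piece $X$, such that two pieces are compatible if and only if their subgraphs are vertex-disjoint.*

*Proof.* Draw all segments between points of $\mathcal P$, and place a vertex at every point of $\mathcal P$ and at every crossing. For each ordered pair $(p,q)$, place one more vertex on $pq$, so close to $p$ that it is adjacent to $p$. Call it a *stub* of $p$. This defines $\Gamma$.

To obtain $\Gamma_X$, start with the drawing of $X$ in $\Gamma$. Delete the anchor, but keep the stub of the anchor that lies on its edge. Then add all stubs of every own vertex $p$, together with their edges to $p$. The result is connected.

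Suppose that $X$ and $X'$ are not compatible. If two of their edges cross, both subgraphs contain the crossing vertex. If an own vertex $p$ of $X$ is a vertex of $X'$, then $\Gamma_X$ contains all stubs of $p$, and $\Gamma_{X'}$ contains at least one. In both cases the subgraphs intersect.

Now suppose that $X$ and $X'$ are compatible. They have no common edge, because every edge of a piece has an own endpoint. Their subgraphs therefore share no crossing vertex. They also share no point of $\mathcal P$, since they contain only own vertices from $\mathcal P$. If they shared the stub of $p$ on $pq$, then $p$ would be a vertex of both pieces, and hence the anchor of both. But then $pq$ would be a common edge. ∎

## 4 Conclusions

Several questions remain open.

1. Is there a polynomial-time approximation scheme? By Section 3, one would follow from a polynomial-time approximation scheme for the packing problem of Theorem 9.
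2. What is the true approximation factor of the algorithm in Section 2? Cabello et al. [6] obtain $2/3$ for nearly collinear point sets. Does $2/3$ hold for all point sets?
3. What is the infimum of $\mathrm{OPT}/\mathrm{OPT}_{\rm cr}$? By Theorem 2 and [2], it lies between $0.6193$ and $2/\pi$.
4. Is the longest plane spanning tree problem NP-hard, as conjectured in [2]?
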